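\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\setlist{wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathscr{V}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\CPO}{\mathsf{CPO}}
\newcommand{\DCPO}{\mathsf{DCPO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\sqsubseteq}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\card}{card}
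\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Continuous Algebras: a Direct Proof]{Continuous Algebras and Strongly Finitary Monads: a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek, Dost\'al and Velebil proved that varieties of continuous algebras, over $\CPO$ or over $\DCPO$, are dually equivalent to strongly finitary monads. We give a short proof, the same for both categories, that uses neither sifted colimits nor the theory of presentations of enriched monads. The Kan extension in the definition of strong finitarity is shown directly to be the free algebra.

Their description of strong finitarity by preservation of sifted colimits receives a separate short proof.
\end{abstract}

\keywords{Continuous algebra, variety, strongly finitary monad, Kan extension}

\maketitle

\section{Introduction}

A continuous algebra is a complete poset with finitary operations that preserve joins. Completeness may refer to $\omega$-chains (the category $\CPO$) or to directed sets (the category $\DCPO$). In both cases varieties are presented by equations between \emph{extended terms}, which are built from operation symbols and formal joins. The main result of Ad\'amek, Dost\'al and Velebil~\cite{ADV} identifies the free-algebra monads of these varieties. They are exactly the \emph{strongly finitary} monads, those recovered from their values on finite sets by an enriched left Kan extension, and the correspondence is a dual equivalence of categories. We reprove this result in full (Corollary~\ref{C:main}).

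The difficult half is that the monad $T$ of a variety is strongly finitary. The route of~\cite{ADV} is indirect. First, strong finitarity is characterized by preservation of filtered colimits and surjective reflexive coinserters. This requires showing that such colimits are sifted, and that they generate $\CPO$ and $\DCPO$ from finite sets. Then the forgetful functor of a variety is shown to preserve both kinds of colimits.

We verify the definition instead (Theorem~\ref{T:nec}). The value of the Kan extension at $X$ is a complete poset $L$ with a dense set of elements $[t,a]$, where $t$ lies in the free algebra $Tn$ and $a\in X^n$. There are three steps:
\begin{enumerate}
\item Finitely many such elements can be written with a common tuple $a$, so the operations of the algebras $Tn$ induce operations on $L$.
\item An equation that holds on a dense set holds everywhere, so $L$ lies in the variety.
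\item Freeness of $TX$ now supplies an inverse of the canonical map $L\to TX$.
\end{enumerate}
No colimit of algebras or of monads is formed, and $\CPO$ and $\DCPO$ are treated together.

The characterization of strong finitarity by sifted colimits is thus not needed for the duality. Since it is the other result announced in the abstract of~\cite{ADV}, we prove it in Section~\ref{S:sifted}, on which nothing else depends. We do not discuss the results of~\cite{ADV} on free completions of general enriched categories.

\subsection*{Related Work}
The correspondence between varieties and monads goes back to Linton~\cite{Li} for sets, and to Kurz and Velebil~\cite{KV} for posets. Our proof is related to earlier work as follows.
\begin{enumerate}
\item Parker~\cite{P} generalized the duality to many-sorted algebras in cartesian closed concrete categories. He relies on the theory of presentations of enriched monads~\cite{LP}, and recovers extended terms by a translation based on presentations of cpos. Our argument is less general, and needs neither of these ingredients.

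\item Step (1) is an elementwise form of the fact that, over a cartesian closed base, suitable left Kan extensions respect finite products. That idea is due to Borceux and Day~\cite{BD} and to Kelly and Lack~\cite{KL}. Over metric spaces, which are not cartesian closed, the monad of a variety need not be strongly finitary~\cite{A}.

\item Operations and ordinary inequations were extended from generators to a completion by Jung, Moshier and Vickers~\cite{JMV} and by Keimel and Lawson~\cite{KeLa}. Lemma~\ref{L:dense}, used in Step~(2), is the analogue for extended terms. It isolates and shortens an induction that occurs in~\cite{ADV} in the proof that varieties are closed under filtered colimits.

\item Extended terms and Lemma~\ref{L:hom} come from~\cite{ANR}. The use of Beck's theorem and the easier half of the duality (Section~\ref{S:suff}) follow~\cite{ADV}. We include their proofs for completeness.
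\end{enumerate}

Besides basic category theory, the proof of the duality quotes five classical results, each stated where it is used. They are the coend formula for Kan extensions, the adjoint functor theorem, Beck's theorem, the description of monad morphisms by concrete functors, and the reduction of directed joins to chains.

\section{Strong Finitarity in Terms of Elements}
\label{S:sf}

We begin by spelling out the Kan extension with which we work.

\begin{assumption}
Until Section~\ref{S:sifted}, $\V$ is either $\CPO$, the category of posets with joins of $\omega$-chains, or $\DCPO$, the category of posets with joins of (nonempty) directed sets. In either case the morphisms are the monotone maps preserving those joins, and we call them \emph{continuous}.
\end{assumption}

The category $\V$ is complete and cartesian closed: limits are formed as in posets, and $[X,Y]$ consists of the continuous maps, with pointwise order and joins. It is also cocomplete (Remark~\ref{R:colim}), and coproducts are disjoint unions. A subset of an object is \emph{closed} if it is closed under joins of $\omega$-chains, or of directed sets, respectively. The least closed set containing $S$ is denoted by $\overline S$, and $S$ is \emph{dense} if $\overline S$ is the whole object. Two elementary facts about closures are proved in the Appendix.

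An endofunctor $T$ is \emph{enriched} if the maps $[X,Y]\to[TX,TY]$ are continuous. Every natural transformation between enriched endofunctors is enriched. We regard $n=\{0,\dots,n-1\}$ as a discrete poset, so that $X^n=[n,X]$. The inclusion of the full subcategory of all these objects $n$ into $\V$ is denoted by $K$.

\begin{definition}[\cite{KL}]
An enriched endofunctor $T$ is \emph{strongly finitary} if the canonical transformation $\eps\colon\widehat T\to T$ from the enriched left Kan extension $\widehat T=\Lan_K(TK)$ is invertible. The same name is used for a monad carried by such a functor.
\end{definition}

\begin{notation}
\label{N:coend}
The coend formula (\cite{K}, Section~4.2) reads $\widehat TX=\int^n Tn\times X^n$. Explicitly, put
\[
E=\coprod_{n<\omega}Tn\times X^n
\]
and consider the relation
\[
(Tu(t),a)\sim(t,a\cdot u)\qquad\text{for } u\colon m\to n,\ t\in Tm,\ a\in X^n .
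\]
Then $L=\widehat TX$ is the codomain of the universal continuous map $q\colon E\to L$ that \emph{respects} $\sim$, that is, merges all related pairs. We write $[t,a]=q(t,a)$. The canonical map is
\[
\eps_X[t,a]=Ta(t).
\]
\end{notation}

\begin{lemma}
\label{L:coend}
In the above notation:
\begin{enumerate}
\item The image of $q$ is dense in $L$.
\item A continuous map $c\colon E^k\to Y$ respecting $\sim$ in each variable separately factorizes continuously through $q^k\colon E^k\to L^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m$ be the inclusion of the closure of the image, and write $q=m\cdot q'$. Since $q'$ respects $\sim$, we have $q'=r\cdot q$ for a continuous $r$. From $m\cdot r\cdot q=q$ we get $m\cdot r=\id$, so $m$ is surjective.

(2) Replace $E$ by $L$ one variable at a time. Suppose $c_i\colon L^i\times E^{k-i}\to Y$ is continuous and respects $\sim$ in each $E$-variable. Its transpose $E\to[L^i\times E^{k-i-1},Y]$ in the first of these variables factorizes through $q$, and transposing back yields $c_{i+1}$. This map respects $\sim$ in the remaining variables, because a continuous map on $L$ is determined by its composite with $q$.
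\end{proof}

\section{Equations between Extended Terms}

We recall the varieties of~\cite{ADV} and prove that their equations can be tested on dense subsets. Fix a signature $\Sigma$, a set of operation symbols with finite arities. An \emph{algebra} is an object $A$ of $\V$ with a continuous map $\sigma_A\colon A^k\to A$ for each $k$-ary symbol $\sigma$. Homomorphisms are required to be continuous, and subalgebras to be closed.

\begin{definition}
For $\V=\CPO$ the only \emph{admissible} ordinal is $\omega$. For $\V=\DCPO$ an ordinal $\alpha$ is admissible if $0<\alpha\leq 2^{\card\Sigma+\aleph_0}$.

The \emph{(extended) terms} $t$ in $n$ variables, and their partially defined values $t_A(a)$ for an algebra $A$ and $a\in A^n$, are given recursively:
\begin{enumerate}
\item The variable $x_i$, for $i<n$, is a term with value $a(i)$.
\item If $\sigma$ is $k$-ary and $t_i$ ($i<k$) are terms, then $\sigma(t_i)_{i<k}$ is a term. It is defined at $a$ iff all $t_i$ are, and its value is $\sigma_A((t_i)_A(a))_{i<k}$.
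\item If $\alpha$ is admissible and $t_i$ ($i<\alpha$) are terms, then $\bigvee_{i<\alpha}t_i$ is a term. It is defined at $a$ iff all $t_i$ are and $(t_i)_A(a)\sq(t_j)_A(a)$ whenever $i\leq j$. Its value is $\bigsqcup_{i<\alpha}(t_i)_A(a)$.
\end{enumerate}
An equation $s=t$ between terms in $n$ variables \emph{holds at} $a$ if both values are defined and equal. The algebra \emph{satisfies} the equation if it holds at every $a\in A^n$. A \emph{variety} is the category of all algebras satisfying a given set of equations, with all homomorphisms between them.
\end{definition}

In~\cite{ADV} the variables are taken from a countable set, but every term contains only finitely many, so the varieties are the same. The algebras over $\DCPO$ are called $\Delta$-continuous there.

\begin{lemma}
\label{L:hom}
Homomorphisms have the following properties.
\begin{enumerate}
\item If $h\colon A\to B$ is a homomorphism and $t_A(a)$ is defined, then $t_B(h\cdot a)$ is defined and equals $h(t_A(a))$. Thus an equation holding at $a$ holds at $h\cdot a$.
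\item If homomorphisms $h_j\colon A\to B_j$ jointly reflect the order and an equation holds at every $h_j\cdot a$, then it holds at $a$.
\end{enumerate}
In particular, varieties are closed under surjective homomorphic images, products and subalgebras.
\end{lemma}

\begin{proof}
Item (1) follows by induction on $t$, since $h$ preserves operations, chains and their joins. For (2) we show by induction that $t_A(a)$ is defined whenever all $t_{B_j}(h_j\cdot a)$ are. The only nontrivial case is $t=\bigvee t_i$. Here the values $(t_i)_A(a)$ are defined by the induction hypothesis. By (1) each $h_j$ sends them to an increasing chain, so they form one. Finally, the two sides of the equation are equal at $a$ by (1), because the $h_j$ are jointly injective.
\end{proof}

\begin{lemma}
\label{L:dense}
Let $D$ be a dense subset of an algebra $A$. If an equation holds at every tuple of $D^n$, then $A$ satisfies it.
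\end{lemma}

\begin{proof}
We claim that for every term $t$ defined throughout $D^n$, the map $t_A\colon A^n\to A$ is total and continuous. Proceed by induction, noting that the subterms of $t$ are also defined throughout $D^n$. Variables and composite terms are clear. For $t=\bigvee t_i$ the maps $(t_i)_A$ are total and continuous, and for $i\leq j$ we have $(t_i)_A\sq(t_j)_A$ on $D^n$. By Lemma~\ref{L:closure} this inequality holds on $A^n$. Hence $t_A$ is the join of a chain in $[A^n,A]$, which proves the claim.

The two sides of the equation are thus continuous maps agreeing on $D^n$. By Lemma~\ref{L:closure} they are equal.
\end{proof}

\section{From Varieties to Monads}

In this section $\W$ is a variety and $U\colon\W\to\V$ its forgetful functor. We obtain the monad of $\W$ by standard arguments, and then prove that it is strongly finitary.

\begin{proposition}
\label{P:monadic}
The functor $U$ has a left adjoint, the resulting monad $T_\W$ is enriched, and the comparison functor $\W\to\V^{T_\W}$ is an isomorphism.
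\end{proposition}

\begin{proof}
(1) A limit-preserving functor on a complete, locally small category has a left adjoint if it has solution sets (\cite{ML}, Theorem~V.6.2). By Lemma~\ref{L:hom}, $\W$ has products and equalizers, and $U$ preserves them. Given $f\colon X\to UA$, let $S$ be the least set containing $f[X]$ and stable under the operations. It has at most $\kappa=\card X+\card\Sigma+\aleph_0$ elements. By Lemmas~\ref{L:closure} and~\ref{L:card}, $\overline S$ is a subalgebra with at most $2^\kappa$ elements. So the maps from $X$ to algebras of $\W$ of at most that size form, up to isomorphism, a solution set.

(2) Write $TX$ for the free algebra on $X$, with unit $\eta_X$, and $\bar f\colon TX\to A$ for the homomorphism extending $f\colon X\to A$, where $A\in\W$. The algebra $[[X,A],A]$ with pointwise operations is a subalgebra of a power of $A$, so it lies in $\W$. The evaluation map $X\to[[X,A],A]$ therefore extends to a homomorphism $e$ on $TX$. For each $f$, the map $t\mapsto e(t)(f)$ is a homomorphism extending $f$, and so equals $\bar f$. Thus $f\mapsto\bar f$ is a transpose of $e$, and is continuous. Since $Tg=\overline{\eta_Y\cdot g}$ for $g\colon X\to Y$, the functor $T$ is enriched.

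(3) By Beck's theorem (\cite{ML}, Theorem~VI.7.1), the comparison functor is an isomorphism if $U$ creates coequalizers of those pairs $d_0,d_1\colon A\to B$ that have a split coequalizer $c\colon B\to C$ in $\V$. Every functor preserves split coequalizers, so $c^k$ is a coequalizer of $d_0^k,d_1^k$. Hence there are unique continuous operations with $\sigma_C\cdot c^k=c\cdot\sigma_B$. As $c$ is surjective, $C$ lies in $\W$, and a continuous map $g$ from $C$ to an algebra is a homomorphism whenever $g\cdot c$ is. Therefore $c$ is a coequalizer in $\W$.
\end{proof}

\begin{theorem}
\label{T:nec}
The monad $T=T_\W$ is strongly finitary.
\end{theorem}

\begin{proof}
Fix $X$, let $q\colon E\to L$ be as in Notation~\ref{N:coend}, and let $D$ be the image of $q$. It is dense by Lemma~\ref{L:coend}. Recall that each $TY$ is an algebra of $\W$ and each $Tf$ is a homomorphism.
\begin{enumerate}
\item \emph{$L$ is an algebra.} Let $\sigma$ be a $k$-ary symbol. Given $(t_i,a_i)\in Tn_i\times X^{n_i}$ for $i<k$, choose a tuple $b\in X^m$ and maps $u_i\colon n_i\to m$ with $a_i=b\cdot u_i$. One such choice is the concatenation $a\in X^n$ of the $a_i$, with the injections $j_i\colon n_i\to n=\sum n_i$. We have
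\begin{equation}
\label{e:common}
[t_i,a_i]=[Tu_i(t_i),b]\qquad(i<k).
\end{equation}
Define $c\colon E^k\to L$ by
\[
c\big((t_i,a_i)_{i<k}\big)=\big[\sigma_{Tm}(Tu_i(t_i))_{i<k},\,b\big].
\]
Every choice gives the same result as the concatenation. Indeed, the map $u\colon n\to m$ with $u\cdot j_i=u_i$ fulfils $a=b\cdot u$, and $Tu$ is a homomorphism, so
\[
\big[\sigma_{Tn}(Tj_i(t_i))_{i<k},\,b\cdot u\big]=\big[\sigma_{Tm}(Tu_i(t_i))_{i<k},\,b\big].
\]

Computing with the concatenation, we see that $c$ is continuous on each summand $\prod_i(Tn_i\times X^{n_i})$ of $E^k$. Moreover, $c$ respects $\sim$ in each variable: if the $i$-th argument $(Tv(s),a_i)$ is replaced by $(s,a_i\cdot v)$, keep $b$ and replace $u_i$ by $u_i\cdot v$, and the value is unchanged. By Lemma~\ref{L:coend} there is a continuous map $\sigma_L\colon L^k\to L$ with $\sigma_L\cdot q^k=c$.

Taking $a_i=b$ and $u_i=\id$ shows that, for every $b\in X^m$, the map
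\[
[-,b]\colon Tm\to L
\]
is a homomorphism.

\item \emph{$L$ lies in $\W$.} By~\eqref{e:common}, every finite tuple in $D$ is the image of a tuple in some $Tm$ under a homomorphism $[-,b]$. By Lemma~\ref{L:hom}, the equations of $\W$ thus hold at all tuples in $D$. By Lemma~\ref{L:dense}, $L$ satisfies them.

\item \emph{$\eps_X$ is invertible.} By (2), the continuous map $x\mapsto[\eta_1(0),x]$ from $X$ to $L$ extends to a homomorphism $h\colon TX\to L$. For $b\in X^m$ the homomorphisms $h\cdot Tb$ and $[-,b]$ agree on the generators of $Tm$:
\[
h\big(Tb(\eta_m(i))\big)=h\big(\eta_X(b(i))\big)=[\eta_1(0),b(i)]=[\eta_m(i),b].
\]
The last equality is the relation $\sim$ for the map $1\to m$ with value $i$. Hence $h\cdot Tb=[-,b]$ for all $b$. This says that $h\cdot\eps_X\cdot q=q$, so $h\cdot\eps_X=\id$.

Next, each composite $\eps_X\cdot[-,b]=Tb$ is a homomorphism. By~\eqref{e:common}, the equality $\eps_X\cdot\sigma_L=\sigma_{TX}\cdot\eps_X^k$ therefore holds on $D^k$, and by Lemma~\ref{L:closure} it holds on $L^k$. So $\eps_X\cdot h$ is an endomorphism of the free algebra $TX$. It fixes the generators, since $\eps_X[\eta_1(0),x]=\eta_X(x)$. Thus $\eps_X\cdot h=\id$.\qedhere
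\end{enumerate}
\end{proof}

\section{From Monads to Varieties}
\label{S:suff}

We now prove the converse and deduce the duality. A functor between categories over $\V$ is \emph{concrete} if it commutes with the forgetful functors. Between the categories considered here such a functor is automatically enriched, because joins of homomorphisms are pointwise.

\begin{remark}
\label{R:mon}
Let $S$ and $T$ be monads on $\V$. A monad morphism $\varphi\colon S\to T$ gives the concrete functor
\[
H\colon\V^T\to\V^S,\qquad H(A,\gamma)=(A,\gamma\cdot\varphi_A),
\]
and every concrete functor arises from exactly one $\varphi$ (\cite{BW}, Theorem~3.6.3). This bijection preserves identities and reverses composition. By the axioms of a monad morphism, $\varphi_X$ is the homomorphism from the free algebra $SX$ to $H(TX,\mu_X)$ that extends the unit of $T$.
\end{remark}

Let $(T,\mu,\eta)$ be a strongly finitary monad. For a $T$-algebra $(A,\gamma)$ and $a\in A^n$ put $a^*=\gamma\cdot Ta\colon Tn\to A$. This is a morphism of $T$-algebras, and
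\begin{equation}
\label{e:star}
a^*\cdot\eta_n=a,\qquad h\cdot a^*=(h\cdot a)^*
\end{equation}
for every morphism $h$ of $T$-algebras with domain $A$.

\begin{definition}[\cite{ADV}]
Let the $n$-ary symbols of $\Sigma$ be the elements of $Tn$, and abbreviate the term $\sigma(x_i)_{i<n}$ to $\sigma$. The variety $\W_T$ has the following equations in $n$ variables, for all $n$:
\begin{enumerate}[label=(E\arabic*)]
\item $\sigma=\bigvee_{i<\alpha}\sigma_i$, where $\alpha$ is admissible and $(\sigma_i)_{i<\alpha}$ is an increasing chain in $Tn$ with join $\sigma$;
\item $u^*(\sigma)=\sigma(u(i))_{i<k}$, where $\sigma\in Tk$ and $u\colon k\to Tn$;
\item $\eta_n(i)=x_i$, where $i<n$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{T:suff}
The free-algebra monad $S$ of $\W_T$ is isomorphic to $T$.
\end{theorem}

\begin{proof}
(1) \emph{Every $T$-algebra $A$ yields an algebra of $\W_T$.} Put $\sigma_A(a)=a^*(\sigma)$. This is continuous in $a$ because $T$ is enriched. Continuity of $a^*$ gives (E1). From~\eqref{e:star} we get (E3), and also $a^*\cdot u^*=(a^*\cdot u)^*$, which is (E2). By~\eqref{e:star} again, morphisms of $T$-algebras preserve these operations. We have obtained a concrete functor $\V^T\to\W_T$.

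(2) \emph{The algebra $Tn$ is free in $\W_T$ on $\eta_n$.} Let $A\in\W_T$ and $a\in A^n$. Every $\sigma\in Tn$ equals $\sigma_{Tn}(\eta_n)$, so the only candidate for a homomorphism extending $a$ is
\[
f\colon Tn\to A,\qquad f(\sigma)=\sigma_A(a).
\]
It extends $a$ by (E3). It preserves operations by (E2):
\[
f(\sigma_{Tn}(u))=(u^*(\sigma))_A(a)=\sigma_A(f\cdot u).
\]
It is monotone by (E1) for the $\omega$-chains $\sigma\sq\tau\sq\tau\sq\cdots$, and by (E1) it preserves joins of chains of admissible length. For $\CPO$ this is continuity. For $\DCPO$, a nonempty well-ordered subset of $Tn$ has at most $\card\Sigma$ elements, so its order type is admissible. Now use the fact that a monotone map between dcpos preserving joins of nonempty well-ordered subsets preserves directed joins (\cite{M}; see also \cite{AR}, Corollary~1.7).

(3) By (1), Proposition~\ref{P:monadic} and Remark~\ref{R:mon}, there is a monad morphism $\varphi\colon S\to T$ whose components are the homomorphisms extending the unit of $T$. By (2), $\varphi K$ is invertible. Naturality gives
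\[
\varphi\cdot\eps^S=\eps^T\cdot\Lan_K(\varphi K).
\]
Here $\eps^T$ is invertible by assumption, and $\eps^S$ by Theorem~\ref{T:nec}. Hence $\varphi$ is invertible.
\end{proof}

\begin{corollary}
\label{C:main}
Let $\V$ be $\CPO$ or $\DCPO$. The assignment $\W\mapsto T_\W$ is a dual equivalence between
\begin{enumerate}
\item the category of varieties over $\V$ (of arbitrary finitary signatures) and concrete functors, and
\item the category of strongly finitary monads on $\V$ and monad morphisms.
\end{enumerate}
Moreover, every variety $\W$ is concretely isomorphic to $\V^{T_\W}$.
\end{corollary}

\begin{proof}
The last statement is Proposition~\ref{P:monadic}. Together with Remark~\ref{R:mon}, it makes $\W\mapsto T_\W$ a fully faithful contravariant functor. Its values are strongly finitary by Theorem~\ref{T:nec}, and it is essentially surjective by Theorem~\ref{T:suff}.
\end{proof}

\section{Preservation of Sifted Colimits}
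\label{S:sifted}

Here $\V$ may also be $\Pos$, the category of posets and monotone maps, with strong finitarity defined as in Section~\ref{S:sf}. As in~\cite{ADV}, we follow Kelly's method of density presentations (\cite{K}, Chapter~5). The saving is in Step~(c) below, where one coinserter replaces the basic cpos and the transfinite inductions of~\cite{ADV}.

A small weight is \emph{sifted} if the colimits it weights commute with finite products in $\V$. The \emph{coinserter} of $f_0,f_1\colon A\to B$ is the universal morphism $c\colon B\to C$ with $c\cdot f_0\sq c\cdot f_1$; precomposition with $c$ is required to reflect the order. It is \emph{reflexive} if $f_0$ and $f_1$ have a common section, which we regard as part of the diagram.

\begin{lemma}[\cite{ADV}]
\label{L:sifted}
Filtered colimits and reflexive coinserters are sifted.
\end{lemma}

\begin{proof}
Both send the constant diagram $1$ to $1$. For binary products we use that the functors $Y\times-$ preserve weighted colimits. In the filtered case this gives $\colim D\times\colim D'=\colim_{i,j}(D_i\times D'_j)$, and the diagonal of a filtered category is final.

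Let $c$ and $c'$ be coinserters of reflexive pairs $f_0,f_1$ and $f_0',f_1'$. Factorizing in one variable at a time, we see that a morphism $g$ factorizes through $c\times c'$, and then uniquely, iff
\[
g\cdot(f_0\times\id)\sq g\cdot(f_1\times\id)\quad\text{and}\quad g\cdot(\id\times f_0')\sq g\cdot(\id\times f_1').
\]
These inequalities imply $g\cdot(f_0\times f_0')\sq g\cdot(f_1\times f_1')$ by transitivity, and they follow from it by precomposing with the sections. So $c\times c'$ is the coinserter of the product pair.
\end{proof}

\begin{theorem}
For an enriched endofunctor $T$ of $\Pos$, $\CPO$ or $\DCPO$ the following are equivalent:
\begin{enumerate}
\item $T$ is strongly finitary.
\item $T$ preserves sifted colimits.
\item $T$ preserves filtered colimits and reflexive coinserters.
\item $T$ preserves directed colimits and surjective reflexive coinserters.
\end{enumerate}
\end{theorem}

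\begin{proof}
The functor $\widehat T$ is a colimit of the functors $Tm\times(-)^n$, each of which preserves sifted colimits. Hence so does $\widehat T$, which proves (1)$\Rightarrow$(2). Lemma~\ref{L:sifted} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is trivial.

Assume (4), and let $\C$ be the class of all $X$ with $\eps_X$ invertible. It contains the finite discrete posets, since $K$ is fully faithful. It is closed under the colimits in (4), since both $T$ and $\widehat T$ preserve them. We show that it contains every object.
\begin{enumerate}[label=(\alph*)]
\item Let $P$ be a finite poset and $|P|$ its underlying set. The surjection $|P|\to P$ is the reflexive coinserter of the two projections of the order relation, taken as a discrete poset. So $P\in\C$.

\item For any poset $P$, let $P^\circ\in\C$ be the directed colimit in $\V$ of its finite subposets. Cocones of that diagram are just monotone maps on $P$. We thus have a monotone map $i\colon P\to P^\circ$ such that every monotone map from $P$ to an object of $\V$ equals $g\cdot i$ for a unique morphism $g$. For $\V=\Pos$ this means $P^\circ\cong P$, and we are done.

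\item Let $X$ be an object of $\CPO$ or $\DCPO$. Let $J$ be the discrete poset of all its $\omega$-chains or directed subsets, respectively. Define $p_0,p_1\colon J\to X^\circ$ by
\[
p_0(M)=i\big(\textstyle\bigsqcup M\big),\qquad p_1(M)=\textstyle\bigsqcup i[M].
\]
A morphism $g\colon X^\circ\to Y$ fulfils $g\cdot p_0\sq g\cdot p_1$ iff the monotone map $g\cdot i$ is continuous. In that case $g=(g\cdot i)\cdot r$, where $r\colon X^\circ\to X$ is the morphism with $r\cdot i=\id$. So the surjection $r$ is the coinserter of $p_0,p_1$, and hence of the reflexive pair
\[
[p_0,\id],\,[p_1,\id]\colon J+X^\circ\to X^\circ .
\]
Both $X^\circ$ and $J+X^\circ\cong(J+X)^\circ$ lie in $\C$. Therefore $X\in\C$.\qedhere
\end{enumerate}
\end{proof}

\appendix

\section{Closed and Dense Subsets}

The following well-known facts hold in both $\CPO$ and $\DCPO$.

\begin{lemma}
\label{L:closure}
Let $S\subseteq X$, and let $f,g\colon X^k\to Y$ be continuous.
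\begin{enumerate}
\item If $f$ maps $S^k$ into a closed set $C$, then it maps $(\overline S)^k$ into $C$.
\item If $S$ is dense and $f\sq g$ on $S^k$, then $f\sq g$. The same holds for equality.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With all arguments but one fixed, the preimage of $C$ is closed in $X$. So $S$ can be replaced by $\overline S$ in one coordinate after another.

(2) Apply (1) to $\langle f,g\rangle$ and the order relation, a closed subset of $Y^2$.
\end{proof}

\begin{lemma}
\label{L:card}
For every $S\subseteq X$ we have $\card\overline S\leq2^{\card S}$.
\end{lemma}

\begin{proof}
Consider the elements of $X$ that are joins of subsets of $S$. They form a closed set, since a join of joins is the join of the union. This set contains $S$, and hence $\overline S$.
\end{proof}

\begin{remark}
\label{R:colim}
Cocompleteness follows. A cocone of a small diagram factorizes through the closure of the union of its images, whose size is bounded by Lemma~\ref{L:card}. The adjoint functor theorem thus provides a left adjoint of the constant-diagram functor.
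\end{remark}

\end{document}
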